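\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,array}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\h}{\mathbf h}
\newcommand{\g}{\mathbf g}
\newcommand{\x}{\mathbf x}
\newcommand{\E}{\mathbb E}
\newcommand{\Dset}{\mathcal D}
\newcommand{\Rset}{\mathcal R}
\newcommand{\Hset}{\mathcal H}
\newcommand{\Nset}{\mathcal N}
\newcommand{\Sset}{\mathcal S}
\newcommand{\pW}{\mathsf W}
\newcommand{\pX}{\mathsf X}
\newcommand{\pP}{\mathsf P}
\newcommand{\pQ}{\mathsf Q}
\newcommand{\pE}{\mathsf E}
\newcommand{\pV}{\mathsf V}

\begin{document}
\title{Degrees of Freedom of the Broadcast Channel with Hybrid CSIT: Four Users and Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter rarely knows all of its links equally well. This paper studies the MISO broadcast channel in which $m'$ static users provide perfect channel state information to the transmitter (CSIT), $m$ dynamic users provide delayed CSIT, and any number of further users provide none. The codes are arbitrary and the receivers know the channels. We determine the degrees of freedom region whenever $m+m'\le4$. In particular, one static and three dynamic users have $29/14$ sum degrees of freedom, and two static and two dynamic users have $22/9$. For large systems in any configuration, the sum degrees of freedom are $(1+o(1))\max\{m',m/H_m\}$, where $H_m$ is the harmonic number. The part of the region in which no dynamic user exceeds $\epsilon$ degrees of freedom is determined to within $O(\epsilon\log\frac1\epsilon)$, uniformly in the number of users. Two further results are exact for every number of users: a single static user served at full rate leaves $1/(1+H_m)$ degrees of freedom to each dynamic user, and every inequality of our outer bound is a facet of the true region. The main tool reduces retrospective interference alignment to a separate flow problem for each user.
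\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, Channel state information, Degrees of freedom, Delayed CSIT, Hybrid CSIT, Interference alignment.
\end{IEEEkeywords}

\section{Introduction}

Channel feedback is fresh when a link fades slowly and stale when it fades quickly. A broadcast channel that serves both static and dynamic users therefore operates under {\em hybrid} CSIT. Beamforming suits the first group and retrospective interference alignment suits the second, but the two do not combine freely. Every beam aimed at a static user is overheard by the dynamic users through coefficients that the transmitter does not yet know.

The homogeneous cases are well understood. With enough transmit antennas, each user has one degree of freedom under perfect CSIT~\cite{Caire}, and all users together have one under no CSIT~\cite{Huang}. Under delayed CSIT, Maddah-Ali and Tse~\cite{MAT} showed that $m$ users have $m/H_m$ degrees of freedom, where $H_m=1+\frac12+\dots+\frac1m$. The hybrid cases with two users were settled by Maleki {\em et al.}~\cite{Maleki}, Tandon {\em et al.}~\cite{Tandon}, and Davoodi and Jafar~\cite{Davoodi}.

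For more users, outer bounds were studied by Mohanty and Varanasi~\cite{Mohanty} and Rassouli {\em et al.}~\cite{Rassouli}. Amuru {\em et al.}~\cite{Amuru} placed the sum degrees of freedom between $9/5$ and $17/9$ for one static and two dynamic users, and between $9/4$ and $7/3$ for two static users and one dynamic user. The closest work to ours is that of Lashgari {\em et al.}~\cite{Lashgari}, who considered linear schemes. They found the three-user linear region and the linear sum degrees of freedom with one dynamic user, and they approximated the linear sum to within $1/2$ when the static users outnumber the dynamic ones. Fadel and Nosratinia~\cite{Fadel}, whose paper is our starting point, tied hybrid CSIT to unequal coherence times and accounted for the cost of training. Their inner and outer bounds for arbitrary numbers of users do not meet, even when that cost is negligible.

This paper addresses the gap that remains when the receivers know the channels. We first obtain an outer bound $\Rset$ with one inequality for each ordering of the users (Theorem~\ref{th:outer}). Its proof is short and combines ideas from~\cite{Davoodi} and~\cite{Lashgari}. The main results show how much of $\Rset$ can be achieved.

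For at most four static and dynamic users, together with any number of users without CSIT, $\Rset$ is the degrees of freedom region (Theorem~\ref{th:four}). At some corner points our schemes deliberately send interference to a static user, although it could be zero-forced. For one static user at full rate, the region of the dynamic users is found for every $m$ (Theorem~\ref{th:full}).

For arbitrary numbers of users, every inequality of $\Rset$ is a facet of the degrees of freedom region (Theorem~\ref{th:facet}), and $\Rset$ is asymptotically exact when each dynamic user has a small share (Theorem~\ref{th:large}). The sum degrees of freedom undergo a transition near $m=m'\ln m'$ (Theorem~\ref{th:sum}). Below it, all dynamic users together add $o(1)$ to the sum. Above it, each static user adds about $\ln\ln m/\ln m$.

The exact region for five or more static and dynamic users is not settled here in general, and neither is the cost of training.

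\begin{table}
\caption{Notation}
\centering
\begin{tabular}{lccc}
 & {\bf Static Users} & {\bf Dynamic Users} & {\bf Blind Users}\\ \hline
CSIT & perfect & delayed & none\\
set of users & $\Sset$, $|\Sset|=m'$ & $[m]=\{1,\dots,m\}$ & $\Nset$\\
\multicolumn{4}{c}{\bf General Variables}\\ \hline
$\Dset$, $\Rset$ & \multicolumn{3}{l}{degrees of freedom region, outer bound}\\
$\rho$, $\Hset$ & \multicolumn{3}{l}{signal-to-noise ratio, set of all channel gains}\\
$H_r$ & \multicolumn{3}{l}{harmonic number, $H_0=0$}\\
$J+k$, $ij$ & \multicolumn{3}{l}{the sets $J\cup\{k\}$ and $\{i,j\}$}\\ \hline
\end{tabular}
\end{table}

\section{System Model}

A transmitter with $N_t\ge m+m'\ge1$ antennas serves single-antenna users. User $k$ receives
\begin{equation}
y_k(t)=\h_k^\dagger(t)\x(t)+z_k(t),\qquad t=1,\dots,n,
\label{eq:channel}
\end{equation}
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and $\frac1n\sum_t\E\|\x(t)\|^2\le\rho$. The channel vectors are $\mathcal{CN}(\mathbf 0,\mathbf I)$ and independent across users. There are three kinds of users.
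\begin{itemize}
\item A {\em static} user has independent fading blocks of a fixed length $T'\ge1$. The transmitter knows its current and past channels.
\item A {\em dynamic} user has a channel that is independent from slot to slot. The transmitter knows its past channels.
\item A {\em blind} user also has a channel that is independent from slot to slot. The transmitter never learns it.
\end{itemize}
Each user has a private, independent, uniformly distributed message of rate $R_k$. The input is a function of the messages and the CSIT, and every receiver knows $\Hset$ when it decodes. For $T'=1$ this is the model of~\cite{Amuru,Lashgari} with Rayleigh fading.

The degrees of freedom region $\Dset$ is the closure of the set of limits $d_k=\lim_{\rho\to\infty}R_k(\rho)/\log\rho$ of achievable rates, and $d_{\rm sum}=\max_{\Dset}\sum_kd_k$. We say that amounts $(D_k)$ can be delivered in time $n$ if $(D_k/n)\in\Dset$. By time sharing, such statements can be scaled and added.

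\section{Outer Degrees of Freedom Region}

\subsection{Comparison of Received Entropies}

A receiver whose channel is unknown sees at least as much entropy as one whose channel is known, up to a negligible term. The next lemma is a single-letter form of the aligned images bound of Davoodi and Jafar~\cite{Davoodi}.

\begin{lemma}\label{le:proj}
Let $(\x,Q)$ be random with $\E\|\x\|^2<\infty$, and let $\g$ be a function of $Q$ with $\E\|\g\|^2\le N_t$. Let $\h\sim\mathcal{CN}(\mathbf 0,\mathbf I)$, $z\sim\mathcal{CN}(0,1)$ and $(\x,Q)$ be independent. For $0<\epsilon\le1$,
\[
h(\g^\dagger\x+z|Q)\le h(\h^\dagger\x+z|Q,\h)+\epsilon\log(1+\E\|\x\|^2)+\log(C/\epsilon),
\]
where $C$ depends only on $N_t$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:proj}.
\end{IEEEproof}

With $\epsilon=1/\log\rho$, the error terms over $n$ slots add up to $n\,o(\log\rho)$. For a set $A$ of users and a set $U$ of messages, define
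\[
F(A|U)=h(y_A^n|U,\Hset)-n|A|\log(\pi e).
\]
This is the mutual information between the messages and $y^n_A$ given $(U,\Hset)$. It is therefore nonnegative and nondecreasing in $A$.

\begin{lemma}\label{le:ratio}
For $A\subseteq[m]$ and a static or dynamic user $k\notin A$,
\begin{equation}
|A|\,F(A+k|U)\le(|A|+1)F(A|U)+n\,o(\log\rho).\label{eq:ratio}
\end{equation}
For a blind user $\nu$ and any other user $k$,
\begin{equation}
F(k|U)\le F(\nu|U)+n\,o(\log\rho).\label{eq:blind}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $Q_t$ consist of $U$, the outputs $y^{t-1}_{A+k}$, all static channels, and the dynamic channels up to time $t$. The other channels are independent of these variables and of the outputs at time $t$, so they may be added to or removed from the conditioning. For $j\in A$ put $A_j=\{i\in A:i<j\}$. The vector $\h_j(t)$ is independent of the collection formed by $\x(t)$, $y_{A_j}(t)$ and the rest of $Q_t$. Lemma~\ref{le:proj} with $\g=\h_k(t)$ gives, up to its error term,
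\[
h(y_k(t)|y_A(t),Q_t)\le h(y_k(t)|y_{A_j}(t),Q_t)\le h(y_j(t)|y_{A_j}(t),Q_t).
\]
Summing over $j\in A$ and adding $|A|\,h(y_A(t)|Q_t)$ yields
\[
|A|\,h(y_{A+k}(t)|Q_t)\le(|A|+1)\,h(y_A(t)|Q_t)
\]
up to the error terms. Drop $y_k^{t-1}$ from the conditioning on the right and sum over $t$ to obtain~\eqref{eq:ratio}.

For~\eqref{eq:blind}, let $Z_t=(y_k^{t-1},y_\nu(t+1),\dots,y_\nu(n),U,\Hset)$. Exchanging the outputs one slot at a time gives
\[
F(k|U)-F(\nu|U)=\sum_t\big[h(y_k(t)|Z_t)-h(y_\nu(t)|Z_t)\big].
\]
The transmitter never learns $\h_\nu(t)$ or the noise at time $t$, so these are independent of $\x(t)$ and the rest of $Z_t$. Lemma~\ref{le:proj} bounds each term.
\end{IEEEproof}

\subsection{The Outer Bound}

\begin{theorem}\label{th:outer}
Let $\pi$ be an ordering of the static and dynamic users, and let $c_l$ be the number of dynamic users among $\pi(1),\dots,\pi(l)$. Every point of $\Dset$ satisfies
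\begin{equation}
\sum_{\nu\in\Nset}d_\nu+\sum_{l=1}^{m+m'}w_l\,d_{\pi(l)}\le1,\qquad w_1=1,\quad w_{l+1}=\frac{c_l}{c_l+1}\,w_l.
\label{eq:outer}
\end{equation}
\end{theorem}
\begin{IEEEproof}
We omit Fano terms and terms $n\,o(\log\rho)$. Let $A_l$ be the set of dynamic users among the first $l$ users of $\pi$. Let $U_l$ be the messages of the first $l$ users and of all blind users. Put $F_l=F(A_{l-1}+\pi(l)|U_{l-1})$ and $F_{m+m'+1}=0$. Fano's inequality, monotonicity and~\eqref{eq:ratio} give
\[
nR_{\pi(l)}\le F_l-F(A_{l-1}+\pi(l)|U_l)\le F_l-F(A_l|U_l)\le F_l-\frac{c_l}{c_l+1}F_{l+1}.
\]
Hence $n\sum_lw_lR_{\pi(l)}\le F_1$.

Now list the blind users, followed by $\pi(1)$. If $k$ follows $\nu$ in this list and $U$ contains the messages preceding $\nu$, then~\eqref{eq:blind} gives $nR_\nu\le F(\nu|U)-F(k|U,M_\nu)$, where $M_\nu$ is the message of $\nu$. These inequalities telescope down to $F_1$. Their first term is at most $n\log\rho+O(n)$.
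\end{IEEEproof}

Let $\Rset$ be the set of nonnegative vectors that satisfy~\eqref{eq:outer} for every $\pi$.

\begin{remark}
The step with $c_l=1$ is the entropy version of the interference decomposition bound of~\cite{Lashgari}. For $m'=0$ the weights are $1/l$, as in~\cite{MAT}.
\end{remark}

\begin{remark}\label{re:blind}
Blind users have weight one in every inequality. Thus $\Rset$ is the convex hull of their single-user points and of the part of $\Rset$ where they receive nothing. We serve them by time sharing and leave them out of the schemes below.
\end{remark}

\section{Interference Alignment as a Flow Problem}
\label{sec:flow}

We sort signals by the users who can make use of them, as in~\cite{MAT} and in feedback codes for erasure channels~\cite{Wang,Gatzianas}. The transmitter sends random combinations from each class. Decodability can then be checked separately for each user by exhibiting a routing, as in algebraic network coding~\cite{Koetter}.

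\subsection{Clean Forms, Pools and Routes}

Each user has a large finite supply of symbols. A {\em form} is a linear combination of the symbols of all users. The following standard fact allows us to omit the noise.

\begin{lemma}\label{le:noise}
Suppose that after $n$ slots of a linear scheme, each user $k$ can almost surely compute $D_k$ independent combinations of its own symbols from its noiseless outputs. Then $(D_k/n)\in\Dset$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:noise}.
\end{IEEEproof}

A form $v$ is {\em clean} for user $k$ if it comes with a representation $v=\kappa+\omega$, where $\kappa$ is a combination of the past outputs of $k$ and $\omega$ is a combination of the symbols and placeholders of $k$. A {\em placeholder} is a new indeterminate that stands for a specified form, and so makes that form clean. We call $\omega$ the {\em payload} of $v$ for $k$. A past output of $k$ is clean for $k$ with zero payload, and representations are carried along linear combinations.

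When a user receives a clean form, it learns the value of the payload. We call this a {\em delivery} and denote it by $\star$. If $D$ independent payloads are delivered to a user who has $I$ placeholders, then at least $D-I$ independent combinations of them involve its symbols only.

A {\em pool} is the vector space of all forms, or tuples of forms, with prescribed cleanliness properties, taken together with their representations. Its elements are {\em items}. For a user $k$, a static user $a$ and $J\subseteq[m]$, define:
\begin{itemize}
\item $\pW_k$, the combinations of the symbols of $k$;
\item $\pX_J$, the forms that are clean for all users in $J$;
\item $\pP^a_J$, the forms that are clean for $a$ and for all users in $J$.
\end{itemize}
We omit the index $a$ when there is one static user. An item may be regarded as an item of any pool with weaker requirements.

A slot is specified by a direct sum $\pV$ of pools and a linear map $f$ from $\pV$ to forms. Each static user $a$ is assigned a pool $\pV_a$, possibly zero, whose items can be regarded as items of $\pV$.

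\begin{lemma}\label{le:draw}
The transmitter can make every user $k$ receive $f(\xi_k)$, where $\xi_a\in\pV_a$ for static users and $\xi_j\in\pV$ for dynamic users. These {\em draws} have a joint density given the past, and the transmitter knows them after the slot.
\end{lemma}
\begin{IEEEproof}
Let $\mathbf b_a$ be beams that invert the static channels. Let $\mathbf n_1,\dots,\mathbf n_m$ be linearly independent beams orthogonal to all static channels. Choose independent Gaussian items $\xi_a\in\pV_a$ and $\zeta_r\in\pV$, and send $\sum_a\mathbf b_af(\xi_a)+\sum_r\mathbf n_rf(\zeta_r)$. The draw of dynamic user $j$ is
\[
\xi_j=\sum_a(\h_j^\dagger\mathbf b_a)\xi_a+\sum_r(\h_j^\dagger\mathbf n_r)\zeta_r.
\]
The $m\times m$ matrix $(\h_j^\dagger\mathbf n_r)$ is almost surely invertible, which gives the density.
\end{IEEEproof}

After a slot, each draw yields new items whose payloads are affine functions of that draw. We say that the draw carries a {\em route} $\mathsf A\to\mathsf B$ of user $k$ if it yields an item of $\mathsf B$ with the following property. When an item of $\mathsf A$ is substituted for the draw, with its other components zero, the new item has the same payload for $k$, up to sign and up to a multiple of a placeholder introduced in this slot. A route $\mathsf A\to\star$ is defined in the same way for a delivery.

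Different routes of one user must be carried by different draws, and a route may be left unused. In addition, a new placeholder is itself the payload of a new item. This counts as a route without a source and is always used.

\begin{lemma}\label{le:flow}
Consider finitely many of the slot types defined in this paper, with nonnegative rational multiplicities of total $n$. Suppose that for each user $k$ and each pool other than $\pW_k$, at least as many routes of $k$ enter the pool as leave it. Regarding an item as an item of another pool counts as a route that takes no time. If user $k$ has $D_k$ routes ending in $\star$ and $I_k$ placeholders, then the amounts $D_k-I_k$ can be delivered in time $n$.
\end{lemma}
\begin{IEEEproof}
For each user we maintain a {\em stock} of items in the pools, such that their payloads and the payloads delivered along its routes are linearly independent. Its symbols form the initial stock in $\pW_k$.

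In a slot, each route removes one stock item from its source and adds the new item or delivery at its end. Substitute the removed items for the draws that carry the routes. The new payloads then span the same space as the removed payloads and the new placeholder, if there is one. So independence is preserved for one value of the draws. It is expressed by the nonvanishing of a polynomial in the draws, and hence by Lemma~\ref{le:draw} it is preserved almost surely. The substitution may be different for each user.

Scale the multiplicities to integers and call the resulting list of slots a round. A symbol of $k$ that has been broadcast alone to everybody is clean for everybody, and we may take its payload for $k$ to be the symbol itself. Padded with zeros, it supplies one stock item in any pool where $k$ needs one. Thus a fixed number of initial slots provides enough stock for one round. Each round restores the stock. Repeat the round many times and apply Lemma~\ref{le:noise}.
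\end{IEEEproof}

\subsection{Three Basic Slots}

In each description, the letters denote the components of the draw under discussion.
\begin{enumerate}
\item Relay$(J)$, $J\ne\emptyset$. Send $x\in\pX_J$. Each static user $a$ draws from $\pP^a_J$ and has the route $\pP^a_J\to\star$. The draw of a dynamic user $l\notin J$ yields $x\in\pX_{J+l}$. Each user in $J$ has the routes $\pX_J\to\star$ and $\pX_J\to\pX_{J+l}$ for all $l\notin J$.

\item Promote$^a(J)$. Send $s+x$ with $s\in\pP^a_J$ and $x\in\pX_{[m]}$. User $a$ draws from $\pP^a_J$. The draw of $k\notin J$ yields $s=y_k-x\in\pP^a_{J+k}$. User $a$ and each user in $J$ have the routes $\pP^a_J\to\star$ and $\pP^a_J\to\pP^a_{J+k}$ for all $k\notin J$. A user in $J$ may take its delivery from $\pX_{[m]}$ instead.

\item Mix$(J,J')$, for one static user and $J\subseteq J'\subseteq[m]$. An item of the pool $\pX_{J,J'}$ is a form $x\in\pX_J$ together with corrections $s_k\in\pP_J$, $k\in J'\setminus J$, such that $x+s_k$ is clean for $k$. Its payload for such a $k$ is that of $x+s_k$. It can be regarded as an item of $\pX_{J_0,J'}$ for any $J_0\subseteq J$, by adding zero corrections.

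Send $x+s$ with $x\in\pX_{J,J'}$ and $s\in\pP_J$. The static user draws from $\pP_J$. The draw of $k\in J'\setminus J$ yields
\[
s-s_k=y_k-(x+s_k)\in\pP_{J+k}.
\]
It carries $\pX_{J,J'}\to\pP_{J+k}$ for user $k$, and $\pP_J\to\pP_{J+k}$ for the static user and the users in $J$. The draw of $l\notin J'$ yields $x\in\pX_{J,J'+l}$ with $s_l=s$, and carries $\pX_{J,J'}\to\pX_{J,J'+l}$ for all users in $J'$. When $J=J'$ we take the new item to be $x+s\in\pX_{J+l}$ instead. The static user has a delivery from $\pP_J$. Each user in $J$ has one from either $\pX_{J,J'}$ or $\pP_J$.
\end{enumerate}

When we give a total multiplicity for sets of given sizes, it is shared equally among those sets. By symmetry it then suffices to balance the total flows.

\begin{lemma}\label{le:basic}
Let $1\le r\le m$, and let $0\le L_a\le r$ be integers. In time $H_r+\sum_a(H_r-H_{r-L_a})$, one can deliver $1$ to each of $r$ dynamic users and $H_{L_a}+H_r-H_{r-L_a}$ to each static user $a$.
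\end{lemma}
\begin{IEEEproof}
Ignore the other dynamic users. Use Relay$(J)$ with total multiplicity $1/j$ for $|J|=j$, $1\le j\le r$. For $j\ge2$, the dynamic users together have inflow and outflow $r-j+1$ at the pools $\pX_J$ of size $j$. They have $r$ deliveries in all. This is the scheme of~\cite{MAT}.

For static user $a$, add Promote$^a(J)$ for $|J|=j<L_a$ with total multiplicity
\[
n_j=\sum_{i=j+1}^{L_a}\frac1{i(r-i+1)},
\]
using only the routes of $a$. Let $a$ also take the deliveries of the Relay slots of size at most $L_a$. At size $1\le j\le L_a$ its inflow is $(r-j+1)n_{j-1}$ and its outflow is $(r-j+1)n_j+1/j$, and these are equal. Finally, $\sum_jn_j=H_r-H_{r-L_a}$.
\end{IEEEproof}

\section{One Static User}

\subsection{Full Rate for the Static User and Arbitrary Number of Dynamic Users}

\begin{theorem}\label{th:full}
Let $m'=1$. The static user can have one degree of freedom while the dynamic users have $d_1\ge\dots\ge d_m\ge0$ if and only if
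\begin{equation}
d_1+\sum_{j=1}^m\frac{d_j}j\le1.\label{eq:full}
\end{equation}
In particular, their largest common value is $1/(1+H_m)$.
\end{theorem}
\begin{IEEEproof}
Necessity is~\eqref{eq:outer} with the static user in second place. For sufficiency we first achieve the symmetric point. Say that Mix$(J,J')$ has type $(|J|,|J'|)$. A round has the following parts.
\begin{itemize}
\item Phase $r$, for $1\le r\le m$, has $1/(r+1)$ slots of each type $(i,r)$, $0\le i\le r$, and $(m+1-r)/r$ extra slots of type $(r,r)$. All routes are used. Dynamic users take their deliveries from $\pX_{J,J'}$.
\item The supply phase has $f_i=H_{m+1}-H_i$ slots of type $(i,m)$, $0\le i\le m$. The static user uses all its routes. Dynamic users use only $\pP_J\to\star$.
\end{itemize}
Phase $r$ lasts $(m+1)/r$ and the supply phase lasts $m+1$. There are three balances to check.

{\em The static user in $\pP_J$, $|J|=i\ge1$.} Apart from its extra slots, each phase $r\ge i$ has inflow and outflow $(r-i+1)/(r+1)$. The supply phase has net inflow $(m-i+1)(f_{i-1}-f_i)=(m+1-i)/i$. This is what the extra slots of phase $i$ consume.

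{\em The dynamic users in $\pP_J$, $|J|=i\ge1$.} Summed over the users, phase $r\ge i$ has inflow $i(r-i+1)/(r+1)$ and outflow $i(r-i)/(r+1)$. The net inflow is $\sum_{r=i}^mi/(r+1)=if_i$. This is what the supply phase delivers.

{\em The dynamic users in $\pX_{J,J'}$, $|J'|=r$.} Phase $1$ is fed by new symbols. For $r\ge2$, measure flows in units of $m-r+1$. Each member of $J'$ in a slot of phase $r$ needs one unit, and each member in a slot of phase $r-1$ produces one. Total supply and total demand are therefore both $m+1$. For $|J|=i\le r-2$ they are distributed as follows:
\[
\begin{array}{l|cc}
 & \text{supply} & \text{demand}\\ \hline
\text{users in }J & i/r & i/(r+1)\\
\text{users in }J'\setminus J & (r-1-i)/r & (r-i)/(r+1)
\end{array}
\]
The first row has surplus $i/(r(r+1))$, which equals the deficit of the second row at size $i-1$. Each user moves its surplus there by removing itself from $J$. In this way all supply of size at most $r-2$ is used. The remaining supply comes from slots of type $(r-1,r-1)$ and lies in the pools $\pX_{J'}$. It can be moved to any $\pX_{J,J'}$, so it meets the remaining demand.

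The static user has a delivery in every slot. The $m(m+1)$ routes of the dynamic users that start in phase $1$ all lead to deliveries. By Lemma~\ref{le:flow}, each dynamic user gets $m+1$ in time $(m+1)(1+H_m)$.

For the general case put $d_{m+1}=0$. For each $r$, use this scheme to deliver $d_r-d_{r+1}$ to users $1,\dots,r$. The total time is the left side of~\eqref{eq:full}. Serve the static user alone in the remaining time.
\end{IEEEproof}

\begin{remark}
For $m=1$ and $m=2$ these are the points $(1,\frac12)$ of~\cite{Maleki} and $(1,\frac25,\frac25)$ of~\cite{Amuru}.
\end{remark}

\subsection{Transmission to One Static and Three Dynamic Users}

\begin{lemma}\label{le:pddd}
One static and three dynamic users can achieve $(\frac{11}{14},\frac37,\frac37,\frac37)$.
\end{lemma}
\begin{IEEEproof}
Call the static user $a$. For $S\subseteq\{1,2,3\}$, let $\pQ_S$ be the pool of tuples $(l_i)_{i\in S}$ such that $l_i$ is clean for $i$ and $\sum_il_i$ is clean for $a$. The payload for $i$ is that of $l_i$, and the payload for $a$ is that of the sum. Thus $\pQ_i=\pP_i$, and a tuple can be extended by zeros. Below, $\{i,j,k\}=\{1,2,3\}$.

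\begin{enumerate}
\item Open$(S)$, $|S|\le2$. Send $s+\sum_{i\in S}u_i$ with $s\in\pW_a$ and $u_i\in\pW_i$. User $a$ draws from $\pW_a$. The draw of each dynamic user $j$ yields an item of $\pQ_{S+j}$ with sum $s$: take $l_j=y_j-u_j$ and $l_i=-u_i$ for $i\in S\setminus\{j\}$, where $u_j=0$ if $j\notin S$. It carries a route from new symbols to $\pQ_{S+j}$ for $a$ and for each user in $S$. User $a$ also has $\pW_a\to\star$.

\item Joint$(ij)$. Send $v_i+v_j$, where $v_i=l_i+u_i$ and $v_j=l_j+u_j$, with $(l_i,l_j)\in\pQ_{ij}$, $u_i\in\pW_i$ and $u_j\in\pW_j$. User $a$ draws from $\pQ_{ij}$ and has $\pQ_{ij}\to\star$. The draws of $i$, $j$ and $k$ yield, respectively,
\[
v_j=y_i-v_i\in\pX_{ij},\qquad v_i=y_j-v_j\in\pX_{ij},\qquad(v_i,v_j,-y_k)\in\pQ_{123}.
\]
Each of $i$ and $j$ has two routes from new symbols to $\pX_{ij}$ and one to $\pQ_{123}$.

\item Reduce$(i)$. Send the component $l_i$ of an item of $\pQ_{123}$. User $a$ draws from $\pP_i$ and has $\pP_i\to\star$. The draw of $j$ yields $l_i\in\pX_{ij}$ and $(l_i+l_j,l_k)\in\pQ_{jk}$, and symmetrically for $k$. User $i$ has routes from $\pQ_{123}$ to $\star$, $\pX_{ij}$ and $\pX_{ik}$. Each of $a$, $j$ and $k$ has two routes $\pQ_{123}\to\pQ_{jk}$.

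\item Split$(i,j)$. Send the component $l_i$ of an item of $\pQ_{ij}$. User $a$ draws from $\pP_i$ and has $\pP_i\to\star$. The draw of $j$ yields $l_i\in\pX_{ij}$ and $l_i+l_j\in\pP_j$. For the draw of $k$, give $a$ a placeholder for $l_i$, so that $l_i\in\pP_{ik}$ and $l_j\in\pP_j$. User $i$ has routes from $\pQ_{ij}$ to $\star$, $\pX_{ij}$ and $\pP_{ik}$. Each of $a$ and $j$ has two routes $\pQ_{ij}\to\pP_j$. The placeholder of $a$ enters $\pP_{ik}$.
\end{enumerate}

Use the following multiplicities for every choice of the indicated set, or of the ordered pair in Split:
\[
\begin{array}{llll}
\text{Open}(\emptyset):17,&\text{Open}(i):1,&\text{Open}(ij):8,&\text{Joint}(ij):6,\\
\text{Reduce}(i):4,&\text{Split}(i,j):5,&\text{Promote}(i):7,&\text{Promote}(ij):6,\\
\text{Relay}(i):3,&\text{Relay}(ij):12,&\text{Relay}(123):36.&
\end{array}
\]
There are $224$ slots. All routes are used, except that $a$ takes only $18$ deliveries in Relay$(123)$. Deliveries in Promote$(J)$ come from $\pP_J$, and the dynamic users regard their items of $\pP_{123}$ as items of $\pX_{123}$. Table~\ref{tab:pddd} lists all balances up to symmetry.

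User $a$ has $224-18=206$ deliveries and $30$ placeholders, which leaves $176$. Each dynamic user has $4$ deliveries in Reduce, $10$ in Split, $19$ in Promote and $63$ in Relay, for a total of $96$. Lemma~\ref{le:flow} gives the point $(176,96,96,96)/224$.
\end{IEEEproof}

\begin{table}
\caption{Flows for one static and three dynamic users}\label{tab:pddd}
\centering
\begin{tabular}{ccll}
User & Pool & Inflow & Outflow\\ \hline
$a$ & $\pQ_{123}$ & 24 Open & 24 Reduce\\
 & $\pQ_{12}$ & 18 Open, 8 Reduce & 6 Joint, 20 Split\\
 & $\pP_1$ & 18 Open, 20 Split & 4 Reduce, 10 Split, 21 Promote, 3 Relay\\
 & $\pP_{12}$ & 10 Split, 14 Promote & 12 Promote, 12 Relay\\
 & $\pP_{123}$ & 18 Promote & 18 Relay\\ \hline
$1$ & $\pQ_{123}$ & 16 Open, 12 Joint & 28 Reduce\\
 & $\pQ_{12}$ & 17 Open, 8 Reduce & 25 Split\\
 & $\pP_1$ & 1 Open, 20 Split & 21 Promote\\
 & $\pP_{12}$ & 5 Split, 7 Promote & 12 Promote\\
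 & $\pX_{12}$ & 12 Joint, 4 Reduce, 5 Split, 3 Relay & 24 Relay\\
 & $\pX_{123}$ & 12 Promote, 24 Relay & 36 Relay\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:one}
If $m'\le1$ and $m\le3$, then $\Dset=\Rset$.
\end{theorem}
\begin{IEEEproof}
It suffices to treat $m'=1$. For $1\le\alpha\le r\le m$ there is a scheme $(\alpha,r)$ that takes time $1+\alpha H_r$ and delivers $\alpha$ to each of $r$ dynamic users and $1+\alpha+\alpha(H_r-H_\alpha)$ to the static user. It is given by Theorem~\ref{th:full} for $\alpha=1$, by Lemma~\ref{le:basic} with $L_a=1$ for $\alpha=r$, and by Lemma~\ref{le:pddd} for $(\alpha,r)=(2,3)$.

Take a point of $\Rset$ with $d_1\ge\dots\ge d_m$, and put $d_{m+1}=0$. Placing the static user last in~\eqref{eq:outer} shows that $\delta=1-\sum_jd_j/j\ge0$. Let $\alpha$ be the number of indices with $d_j/j>\delta$. Placing the static user after $\alpha$ dynamic users gives
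\begin{equation}
d_a\le(\alpha+1)\delta+\sum_{j>\alpha}d_j/j.\label{eq:target}
\end{equation}
For each $r$, deliver $\lambda_r=d_r-d_{r+1}$ to users $1,\dots,r$ in time $\lambda_rH_r+\delta_r$, as follows.
\begin{itemize}
\item For $r<\alpha$, take $\delta_r=0$ and use Lemma~\ref{le:basic} with $L_a=0$.
\item For $r=\alpha$, share time between that scheme and scheme $(\alpha,\alpha)$. This allows any $\delta_r\in[0,\lambda_r/\alpha]$.
\item For $r>\alpha$, share time between schemes $(\alpha+1,r)$ and $(\alpha,r)$. This allows any $\delta_r\in[\lambda_r/(\alpha+1),\lambda_r/\alpha]$. If $\alpha=0$, scheme $(0,r)$ serves the static user alone and the upper limit is infinite.
\end{itemize}
For $r\ge\alpha$ the static user gets $(\alpha+1)\delta_r+\lambda_r(H_r-H_\alpha)$, since this holds at both ends of the interval. The sum of the $\delta_r$ can be any number in $[d_{\alpha+1}/(\alpha+1),d_\alpha/\alpha]$, and this interval contains $\delta$. With that choice the total time is one and the static user gets the right side of~\eqref{eq:target}.
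\end{IEEEproof}

\section{Multiple Static Users}

\subsection{Transmission to Multiple Static Users and One Dynamic User}

\begin{theorem}\label{th:cube}
If $m\le1$, then $\Dset=\Rset$.
\end{theorem}
\begin{IEEEproof}
For $m=0$ use zero forcing. For $m=1$ we need the point at which $r$ static users have one degree of freedom each and the dynamic user has $2^{-r}$. This point is due to~\cite{Amuru} for $r=2$ and to~\cite{Lashgari} in general. We include a short construction.

Index $2^r$ slots by the subsets $S$ of the $r$ static users, in order of increasing size. After the slot of a proper subset $S$, the dynamic user will know a form $v_S=\sum_{a\notin S}v_{S,a}$ with $v_{S,a}\in\pW_a$. In slot $S$, each $a\in S$ receives $v_{S\setminus a,a}$ by zero forcing. Each $a\notin S$ receives a new symbol, and a second new symbol of $a$ is sent orthogonally to all static channels.

The dynamic user subtracts multiples of the forms $v_{S\setminus a}$, $a\in S$, to remove the symbols of $S$ from its output. What remains is $v_S$. Each $v_{S,a}$ almost surely involves the second new symbol of $a$, so every static user receives $2^r$ independent forms. In the last slot no interference remains, and one symbol for the dynamic user is added orthogonally to the static channels.

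Now let $d'_1\ge\dots\ge d'_{m'}$ be the static coordinates of a point of $\Rset$, with $d'_0=1$ and $d'_{m'+1}=0$. Use the scheme for the first $r$ static users for time $d'_r-d'_{r+1}$, $0\le r\le m'$. The dynamic user gets $1-\sum_{r\ge1}2^{-r}d'_r$, which meets~\eqref{eq:outer}.
\end{IEEEproof}

\subsection{Transmission to Two Static and Two Dynamic Users}

\begin{lemma}\label{le:ppdd}
Two static users $a,b$ and two dynamic users can achieve the following values of $(d_a,d_b,d)$, where $d_1=d_2=d$:
\[
\Dset_1=(\tfrac45,\tfrac35,\tfrac25),\quad\Dset_2=(1,\tfrac12,\tfrac13),\quad\Dset_3=(1,1,\tfrac29),\quad\Dset_4=(\tfrac34,\tfrac34,\tfrac7{18}).
\]
\end{lemma}
\begin{IEEEproof}
Let $\{i,j\}=\{1,2\}$. Unless stated otherwise, $a$ draws from the pool of the term $s$ and $b$ from the pool of the term $r$. A superscript $b$ exchanges the roles of $a$ and $b$.
\begin{enumerate}
\item Pair consists of two slots. The first sends $s\in\pW_a$, and all four users draw from $\pW_a$. The draws of the dynamic users yield items of $\pP^a_1$ and $\pP^a_2$. The draw of $b$ yields an item of the pool $\mathsf Y$ of forms that are clean for both $a$ and $b$, with the route $\pW_a\to\mathsf Y$ for $a$. The second slot sends $s+r$ with $s\in\mathsf Y$ and $r\in\pW_b$. The outputs of the dynamic users are items of $\pP_1^b$ and $\pP^b_2$. In total $a$ has two deliveries, $b$ has one, and each has one route into each of its pools $\pP_1$ and $\pP_2$. All of these originate from new symbols.

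\item Edge$^a(J)$, $J\subseteq\{1,2\}$. An item of $\pE^a_J$ is a form $s$ that is clean for $a$, together with forms $r_k$, $k\in J$, such that $r_k$ is clean for $b$ and $s+r_k$ is clean for $k$. Send $s+r$ with $s\in\pE^a_J$ and $r\in\pW_b$. The draw of $k\in J$ yields $r-r_k\in\pP^b_k$. The draw of $k\notin J$ yields $s\in\pE^a_{J+k}$ and $r\in\pE^b_k$. User $a$ has routes from $\pE^a_J$ to $\star$ and to $\pE^a_{J+k}$ for $k\notin J$. User $b$ has routes from $\pW_b$ to $\star$, to $\pP^b_k$ for $k\in J$, and to $\pE^b_k$ for $k\notin J$. For $J=\emptyset$ both users start from new symbols and we omit the superscript.

\item Load$^a(i)$. Send $s+r+u$ with $s\in\pE^a_i$, $r\in\pW_b$ and $u\in\pW_i$. The draw of $i$ yields $r-r_i=y_i-(s+r_i)-u\in\pP^b_i$. For the draw of $j$, the form $l=s+r_i+u$ is clean for $i$. Give $b$ a placeholder for it, so that $l\in\pP^b_i$ and $y_j=l+r-r_i\in\pP^b_j$. User $a$ has $\pE^a_i\to\star$. User $b$ has routes from $\pW_b$ to $\star$, $\pP^b_i$ and $\pP^b_j$, and its placeholder enters $\pP^b_i$. User $i$ has two routes $\pW_i\to\pP^b_i$.

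\item Square$(i)$ consists of three slots, each sending $s+r+x$ with $x\in\pX_{12}$. In the first, $s\in\pP^a_i$ and $r\in\pP^b_i$. The draw of $j$ yields an item of the pool $\mathsf F_i$ of pairs $(s,r)\in\pP^a_i\oplus\pP^b_i$ with $s+r\in\pX_{12}$. In the second, $s$ comes from an item $(s,r')\in\mathsf F_i$ and $r\in\pP^b_i$. The draw of $j$ yields $r-r'\in\pP^b_{12}$. The third slot is the second with $a$ and $b$ exchanged.

Each static user has one route into $\mathsf F_i$ and one out of it. In total it takes four items from its pool $\pP_i$, has three deliveries, and puts one item into its pool $\pP_{12}$. User $i$ has two options. In option~A it takes three deliveries from $\pX_{12}$. In option~B it has, in each slot, one delivery and one route into $\pX_{12}$ carried by the draw of $j$. These start from $\pP^a_i$ and $\pP^b_i$ in the first slot, twice from $\pP^b_i$ in the second, and twice from $\pP^a_i$ in the third.
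\end{enumerate}
Table~\ref{tab:ppdd} gives the multiplicities and the balances, written as inflow $=$ outflow. Rows with $i$ apply to both dynamic users, and rows with $c$ apply to both static users. In Promote$^a(i)$, user $i$ uses only the delivery from $\pX_{12}$. In Relay slots a static user takes only as many deliveries as the balances show. For $\Dset_4$, each static user has $33$ deliveries and $6$ placeholders. Lemma~\ref{le:flow} completes the proof.
\end{IEEEproof}

\begin{table}
\caption{Schemes for two static and two dynamic users}\label{tab:ppdd}
\centering
\begin{tabular}{lcccc}
 & $\Dset_1$ & $\Dset_2$ & $\Dset_3$ & $\Dset_4$\\ \hline
Pair & 1 & 3 & & \\
Promote$^a(\emptyset)$ & & 2 & & \\
Promote$^a(i)$ & & 1 & & \\
Edge$(\emptyset)$ & & & 3 & 3\\
Edge$^c(i)$ & & & 3 & \\
Edge$^c(12)$ & & & 6 & \\
Load$^c(i)$ & & & & 3\\
Square$(i)$ & & & 1 (A) & 2 (B)\\
Relay$(i)$ & 1 & 3 & 5 & 1\\
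Relay$(12)$ & 1 & 2 & 2 & 7\\ \hline
user $c$ in $\pE^c_i$ & & & $3+3=6$ & $3=3$\\
user $c$ in $\pE^c_{12}$ & & & $6=6$ & \\
user $a$ in $\pP^a_i$ & $1=1$ & $3+2=2+3$ & $3+6=4+5$ & $6+3=8+1$\\
user $b$ in $\pP^b_i$ & $1=1$ & $3=3$ & $3+6=4+5$ & $6+3=8+1$\\
user $a$ in $\pP^a_{12}$ & & $2=2$ & $2=2$ & $4=4$\\
user $b$ in $\pP^b_{12}$ & & & $2=2$ & $4=4$\\
user $i$ in $\pP^c_i$ & & & & $6=6$\\
user $i$ in $\pX_{12}$ & $1=1$ & $3=1+2$ & $5=3+2$ & $6+1=7$\\ \hline
number of slots & 5 & 18 & 45 & 36\\
amounts for $a$, $b$, $i$ & 4, 3, 2 & 18, 9, 6 & 45, 45, 10 & 27, 27, 14\\ \hline
\end{tabular}
\end{table}

\subsection{The Four-User Region}

\begin{theorem}\label{th:four}
If $m+m'\le4$, then $\Dset=\Rset$ for any number of blind users. In particular, $d_{\rm sum}$ equals $\frac{25}8$, $\frac{22}9$ and $\frac{29}{14}$ for $(m',m)=(3,1)$, $(2,2)$ and $(1,3)$, respectively.
\end{theorem}
\begin{IEEEproof}
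For $m'=0$, sort the users and deliver $d_r-d_{r+1}$ to users $1,\dots,r$ by Lemma~\ref{le:basic}, as in~\cite{MAT}. By Theorems~\ref{th:one} and~\ref{th:cube}, only $m=m'=2$ remains. Assume $d_1\ge d_2\ge0$ and $1\ge d_a\ge d_b\ge0$. The outer bound gives
\begin{align}
d_1+\tfrac12d_a+\tfrac14d_b+\tfrac18d_2&\le1,\label{eq:i1}\\
d_1+\tfrac12d_a+\tfrac14d_2+\tfrac16d_b&\le1,\label{eq:i2}\\
d_1+\tfrac12d_2+\tfrac13d_a+\tfrac29d_b&\le1.\label{eq:i3}
\end{align}
It suffices to achieve the vertices of this polytope.

We first show that no vertex has $d_1>d_2>0$. At such a vertex, either all of~\eqref{eq:i1}--\eqref{eq:i3} are tight and $(d_a,d_b)$ is on a side of its triangle, or two are tight and $(d_a,d_b)$ is a corner. Equality in the pairs \eqref{eq:i1}--\eqref{eq:i2}, \eqref{eq:i2}--\eqref{eq:i3}, and \eqref{eq:i1} with \eqref{eq:i3} implies, respectively,
\[
2d_b=3d_2,\qquad6d_a-2d_b=9d_2,\qquad12d_a+2d_b=27d_2.
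\]
If $d_a=1$, then~\eqref{eq:i2} forces $d_2<2/5$. The last two relations would give $d_2\ge4/9$, and the first gives $d_2\in\{0,2/3\}$ at a corner. If $d_a<1$, the only corner is $(0,0)$, where each relation gives $d_2=0$. The three relations together give $(d_a,d_b)=(2d_2,\frac32d_2)$, which is then on no side.

Vertices with $d_2=0$ are covered by Theorem~\ref{th:cube}. For $d_1=d_2=d$ use the coordinates $(d_a,d_b,d)$. The following points are achievable by Theorem~\ref{th:one} and Lemma~\ref{le:ppdd}, and meet the indicated bound with equality:
\begin{align*}
\eqref{eq:i1}:&\quad\Dset_1,\ \Dset_2,\ \Dset_3,\ \Dset_4;\\
\eqref{eq:i2}:&\quad\Dset_1,\ (\tfrac34,0,\tfrac12),\ (1,0,\tfrac25),\ \Dset_2;\\
\eqref{eq:i3}:&\quad\Dset_1,\ \Dset_4,\ (0,0,\tfrac23),\ (\tfrac34,0,\tfrac12).
\end{align*}
Their projections are three quadrilaterals that tile the triangle $1\ge d_a\ge d_b\ge0$. For each $(d_a,d_b)$, time sharing therefore achieves the largest $d$ allowed.

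The sum is maximized where users of the same kind have equal degrees of freedom. Comparing the corners of these two-dimensional sections gives the static and dynamic values $(1,\frac18)$, $(1,\frac29)$ and $(\frac{11}{14},\frac37)$.
\end{IEEEproof}

\section{Arbitrary Number of Static and Dynamic Users}

\subsection{Facets of the Degrees of Freedom Region}

\begin{theorem}\label{th:facet}
Let $K=m+m'+|\Nset|$. For every ordering $\pi$, the points of $\Dset$ that meet~\eqref{eq:outer} with equality form a set of dimension $K-1$.
\end{theorem}
\begin{IEEEproof}
We find $K$ linearly independent points. Each blind user supplies its single-user point. If $\pi(1)$ is static, the inequality reads $\sum_\nu d_\nu+d_{\pi(1)}\le1$. In that case serve $\pi(1)$ at full rate, alone or together with one other static or dynamic user.

Otherwise rename the users so that $\pi(k)=k$. Let $B_k$ be the static users before $k$, and let $n_k=k-|B_k|=c_{k-1}+1$, with $c_0=0$. A {\em slot of level $k$} places $n_k$ symbols of user $k$ on the first $n_k$ antennas. It sets the next $|B_k|$ antennas so that each user in $B_k$ receives one symbol of its own without interference. User $k$ can decode once it learns the outputs $y_1,\dots,y_{k-1}$ of this slot. Since $w_{k+1}n_{k+1}=w_kc_k$, induction gives
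\begin{equation}
w_kn_k+\sum_{i\in B_k}w_i=1.\label{eq:level}
\end{equation}
It thus suffices to convey the missing outputs by further slots of this kind, without reducing the number of symbols they carry.

Say that a form in $\pW_j$ is {\em primed for $l$} if user $l$ knows it. Each primed form will be sent once, in place of an ordinary symbol of $j$. For $j<l$ we define two tasks. Both use one slot of level $j$ in which the symbols of $B_j$ are primed for $l$. Both add a beam on antennas $n_j+1,\dots,j+1$ that has last entry one and is orthogonal to the channels of $B_j$.
\begin{itemize}
\item Prime$(j,l)$ puts one more new symbol of $j$ on the added beam. User $l$ removes the symbols of $B_j$ from its output and is left with a primed form $u\in\pW_j$. Once user $j$ has $u$ and $y_1,\dots,y_j$, it also has $y_l$. These $j+1$ outputs determine the input, and hence its $n_j+1$ symbols.
\item Tell$(j,l)$ conveys to $l$ an earlier output $v$ of user $j$. The $n_j$ symbols of $j$ are primed for $l$ as well, and the added beam carries $v$. User $l$ knows everything else and obtains $v$. User $j$ knows $v$ and decodes from $y_1,\dots,y_j$ as before.
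\end{itemize}
Every slot of level $j$, including these, is followed by Tell$(i,j)$ for all $i<j$. Thus Prime$(j,l)$ calls only tasks with a smaller first index, and Tell$(j,l)$ calls only those and Prime$(j,l)$. The recursion terminates.

Decoding is not circular. The recipient of a task needs only its own outputs. The owner of a primed form obtains it either by zero forcing or in a Tell slot, and then decodes the Prime slots.

Each Prime task adds one symbol and later displaces one. So, by~\eqref{eq:level}, the scheme started by one slot of level $k$ meets~\eqref{eq:outer} with equality. It has $d_k>0$ and $d_l=0$ for $l>k$. These points are linearly independent, and they are achievable by Lemma~\ref{le:noise}.
\end{IEEEproof}

\subsection{The Region of a Large System}

Sort the dynamic coordinates as $d_1\ge d_2\ge\cdots$ and the static ones as $d'_1\ge d'_2\ge\cdots$, and extend both lists by zeros. Define
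\begin{equation}
\Phi=\sum_{\nu\in\Nset}d_\nu+\max_{s\ge1}\Big\{d'_s+\sum_{j<s}\frac{d_j}j\Big\}.
\end{equation}

\begin{theorem}\label{th:large}
Let $0<\epsilon\le1$ and $\eta=\epsilon(3+\ln\frac1\epsilon)$. For any numbers of users, consider a nonnegative vector with $d_1\le\epsilon$. If $\Phi\le1-\eta$, the vector is in $\Dset$. If it is in $\Rset$, and in particular if it is in $\Dset$, then $\Phi\le1+\eta$.
\end{theorem}
\begin{IEEEproof}
For the converse, indices $s>m'$ are handled by placing all dynamic users first in~\eqref{eq:outer}. For $s\le m'$, begin the ordering with the first $\alpha=\min\{m,\lfloor\epsilon s\rfloor\}$ dynamic users, followed by the first $s$ static users. The weights of these static users sum to
\[
1-\Big(\frac\alpha{\alpha+1}\Big)^s\ge1-2^{-1/\epsilon}\ge1-\epsilon.
\]
Since $d'_s\le1$, we get $\sum_\nu d_\nu+\sum_{j\le\alpha}d_j/j+d'_s\le1+\epsilon$. The terms with $\alpha<j<s$ add at most $\epsilon(1+\ln\frac1\epsilon)$.

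For achievability, note that $\Phi\le1-\eta$ forces $\epsilon\le1/3$. Put $\psi=\sum_jd_j/j\le1$. For each $r$, deliver $d_r-d_{r+1}$ to dynamic users $1,\dots,r$ by Lemma~\ref{le:basic}, with $L_s=\lfloor\epsilon r/s\rfloor$ for the $s$-th static user. We have $L_s=0$ for $s>r$, and $H_r-H_{r-L_s}\le2L_s/r\le2\epsilon/s$. The total time is therefore at most $(1+2\epsilon)\psi$.

For $r\ge s$,
\[
H_{L_s}\ge\ln\frac{\epsilon r}s\ge\sum_{j=s}^r\frac1j-1-\ln\frac1\epsilon.
\]
Summing over $r$, the $s$-th static user receives at least $\sum_{j\ge s}d_j/j-\epsilon(1+\ln\frac1\epsilon)$. It still needs at most
\[
\Phi-\sum_\nu d_\nu-\psi+\epsilon\Big(1+\ln\frac1\epsilon\Big).
\]
Zero forcing delivers this amount to all static users at once. After the blind users are served, the total time is at most $\Phi+\eta\le1$.
\end{IEEEproof}

\begin{remark}
Let $m'=\lfloor m^\beta\rfloor$ with $0<\beta<1$, and let $m\to\infty$. The dynamic users can keep the $(1-o(1))/\ln m$ degrees of freedom that they would have on their own, while every static user gets $1-\beta-o(1)$. No larger limit is possible. Time sharing between the two groups would leave the static users $o(1)$.
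\end{remark}

\subsection{Sum Degrees of Freedom}

\begin{theorem}\label{th:sum}
Let $m,m'\ge1$ and $k=m+m'\to\infty$. Uniformly over all configurations,
\begin{equation}
d_{\rm sum}=\Big(1+O\Big(\frac{\ln\ln k}{\ln k}\Big)\Big)\max\Big\{m',\frac m{H_m}\Big\}.\label{eq:sum}
\end{equation}
Moreover, for each fixed $0<\gamma<1$,
\begin{align}
d_{\rm sum}&=m'+o(1)&&\text{if }m\le\gamma\,m'\ln m',\label{eq:sumlow}\\
d_{\rm sum}&=\frac m{H_m}+m'\,\frac{\ln\ln m+O(1)}{\ln m}&&\text{if }m'\le\gamma\,m/H_m.\label{eq:sumhigh}
\end{align}
\end{theorem}
\begin{IEEEproof}
Serving one group alone achieves the maximum in~\eqref{eq:sum}. For the upper bounds, Remark~\ref{re:blind} and symmetry allow us to take a point of $\Rset$ where blind users get nothing, static users get $d'$ and dynamic users get $d\le1/H_m$.

Place all static users after $\alpha$ dynamic users, $1\le\alpha\le m$, and put $\theta=(\alpha/(\alpha+1))^{m'}$. Then~\eqref{eq:outer} becomes
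\[
(1-\theta)(d'+dH_\alpha-1)\le\theta(1-dH_m).
\]
With $\tau=m'\theta/(1-\theta)$, this gives $m'd'+md\le m'+\tau(1-dH_m)+d(m-m'H_\alpha)$. The right side is affine in $d$, so
\begin{equation}
d_{\rm sum}\le\max\Big\{m'+\tau,\ \frac{m+m'(H_m-H_\alpha)}{H_m}\Big\}.\label{eq:sumupper}
\end{equation}
Bernoulli's inequality gives $\tau\le\alpha$ and $\tau\le m'/(2^{m'/\alpha}-1)$.

For~\eqref{eq:sum}, take $\alpha=1$ if $m\le m'$. Otherwise take $\alpha=\lceil m/H_m^2\rceil$, for which $H_m-H_\alpha\le2\ln H_m$.

For~\eqref{eq:sumlow}, take $\alpha=\min\{m,\lceil(m')^\gamma\rceil\}$. Then $m\le m'H_\alpha$, so the second term in~\eqref{eq:sumupper} is at most $m'$. Also $\tau\to0$.

For~\eqref{eq:sumhigh}, take $\alpha=\lfloor(1-\gamma)m/H_m\rfloor$. The first term in~\eqref{eq:sumupper} is at most $m/H_m$, and $H_m-H_\alpha=\ln\ln m+O(1)$. For the matching lower bound, apply Lemma~\ref{le:basic} with $r=m$ and every $L_a=L=\lfloor H_m\rfloor$. For large $m$ it gives
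\[
d_{\rm sum}\ge\frac{m+m'H_L}{H_m(1+2m'/m)}\ge\frac{m+m'(H_L-4)}{H_m},
\]
where we used $m'H_L\le m$. Finally, $H_L=\ln\ln m+O(1)$.
\end{IEEEproof}

\section{Conclusion}

The MISO broadcast channel was studied with perfect, delayed or no CSIT for each user. Its degrees of freedom region was found when at most four users provide CSIT, and when at most one provides delayed CSIT. For any number of users, the same inequalities were shown to be facets of the region, to be exact when a single static user is served at full rate, and to determine the sum degrees of freedom asymptotically.

Two questions remain. We have not shown that $\Rset$ is the whole region when $m+m'\ge5$ with $m\ge2$ and $m'\ge1$, and further inequalities may be needed there. Also, the schemes extend to longer coherence times by interleaving, but the converse uses slot-by-slot fading of the dynamic and blind users. The exact region under block fading without free receiver CSI, as in~\cite{Fadel}, is therefore not determined here.

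\appendices
\section{Proof of Lemma~\ref{le:proj}}\label{app:proj}

We follow the functional dependence and counting steps of~\cite{Davoodi}, with a weight that accommodates unbounded inputs. Fix a value of $Q$, and let $V$ be the Gaussian integer nearest to $\g^\dagger\x$. Then $H(V)<\infty$ and
\[
h(\g^\dagger\x+z)\le H(V)+h(\g^\dagger\x-V+z)\le H(V)+\log(3\pi e/2).
\]
For each $v$ in the support of $V$, draw $\x_v$ from the law of $\x$ given $V=v$, independently of everything else. Put $\mathcal C=(\x_v)$ and $y=\h^\dagger\x_V+z$. Since $\x_V$ has the law of $\x$,
\[
h(\h^\dagger\x+z|\h)\ge h(y|\h,\mathcal C)=\log(\pi e)+H(V)-H(V|y,\h,\mathcal C).
\]
It remains to bound the last term. Compare the posterior of $V$ with the distribution proportional to $(1+|v|^2)^{-\epsilon}e^{-|y-\h^\dagger\x_v|^2}$, and call its normalizing sum $Z$. Nonnegativity of relative entropy gives
\[
H(V|y,\h,\mathcal C)\le\epsilon\,\E\log(1+|V|^2)+\log e+\E\log Z.
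\]
Put $G=2(1+\|\g\|^2)$. From $|V-v|\le\|\g\|\,\|\x_V-\x_v\|+\sqrt2$ we obtain $1+|V-v|^2\le G(2+\|\x_V-\x_v\|^2)$. Given $(V,\mathcal C)$, the variable $y-\h^\dagger\x_v$ is $\mathcal{CN}(0,1+\|\x_V-\x_v\|^2)$. Therefore
\begin{align*}
\E[Z|V,\mathcal C]&=\sum_v\frac{(1+|v|^2)^{-\epsilon}}{2+\|\x_V-\x_v\|^2}\le G\sum_{v\in\mathbb Z[i]}\frac{(1+|v|^2)^{-\epsilon}}{1+|V-v|^2}\\
&\le G\sum_{v\in\mathbb Z[i]}(1+|v|^2)^{-1-\epsilon}\le\frac{C_0G}\epsilon,
\end{align*}
where the second inequality is H\"older's and $C_0$ is an absolute constant. In particular, $Z$ is almost surely finite. Also $1+|V|^2\le G(1+\|\x\|^2)$. Averaging over $Q$ and applying Jensen's inequality proves the lemma.

\section{Proof of Lemma~\ref{le:noise}}\label{app:noise}

By Fubini's theorem, the random coefficients of the transmitter can be fixed so that the hypothesis holds for almost all channels. Let the symbols be independent $\mathcal{CN}(0,\rho)$. Scale each slot by a positive factor that depends only on the CSIT, so that its precoding matrix has Frobenius norm at most one. The power constraint then holds, and the receivers can undo the scaling.

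User $k$ can form $\mathbf B_k\mathbf s_k+\tilde{\mathbf z}_k$, where $\mathbf s_k$ is its symbol vector and $\mathbf B_k$ has rank $D_k$ almost surely. Both $\mathbf B_k$ and the covariance of the Gaussian noise $\tilde{\mathbf z}_k$ depend on $\Hset$ but not on $\rho$. By Fatou's lemma, the mutual information with $\mathbf s_k$ given $\Hset$ is at least $D_k\log\rho-o(\log\rho)$. Frames of $T'$ repetitions of the scheme have independent and identically distributed channels, so coding across frames achieves these rates.

\end{document}
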